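\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\rn}{\mathbb R}
\newcommand{\qn}{\mathbb Q}
\newcommand{\zn}{\mathbb Z}
\newcommand{\cn}{\mathbb C}
\newcommand{\sn}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[CMC biharmonic planes and tori]{An elementary classification of CMC proper-biharmonic planes and tori in $\sn^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Biharmonic map; Constant mean curvature surfaces}
\subjclass{53C42, 53C43, 58E20}

\begin{abstract}
Loubeau and Oniciuc classified the proper-biharmonic planes in $\sn^5$ of constant mean curvature $h\in(0,1)$ and found the values of $h$ attained by tori. We give a short, self-contained proof of their results. Liouville's theorem replaces Miyata's classification of $2$-type surfaces, and both the parameters and the periods are read off a $3\times2$ matrix with orthonormal columns. We also show that, for tori, flatness need not be assumed.
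\end{abstract}

\maketitle

\section{Introduction}

Minimal submanifolds are the Riemannian immersions whose tension field $\tau(\phi)$ vanishes, and a wider class is obtained by asking only that $\phi:(M,g)\to(N,\tilde g)$ be biharmonic, that is, critical for
$$E_2(\phi)=\tfrac12\int_M|\tau(\phi)|^2\,v_g .$$
By a computation of Jiang~\cite{Jiang}, this amounts to
$$\tau_2(\phi)=-\Delta^\phi\tau(\phi)-\tr R^N(d\phi,\tau(\phi))d\phi=0,$$
where $\Delta^\phi$ is the rough Laplacian. The solutions with $\tau(\phi)\not\equiv0$ are called proper-biharmonic.

In a unit sphere, a proper-biharmonic submanifold of constant mean curvature (CMC) has $|H|\le1$, and equality only occurs for minimal submanifolds of a hypersphere of radius $1/\sqrt2$~\cite{Oniciuc}. For $h=|H|\in(0,1)$, Loubeau and Oniciuc~\cite[Theorems 6 and 7]{LO} proved that the CMC proper-biharmonic planes in $\sn^5$ form an explicit one-parameter family. They deduced that planes and cylinders exist for every $h$, and characterised the values of $h$ for which there is a torus. These results are Theorem~\ref{thm:structure}, Corollary~\ref{cor:cyl} and Theorem~\ref{thm:tori} below.

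Their proof starts from Miyata's classification of flat mass-symmetric $2$-type surfaces~\cite{Miyata}. It then solves the equation relating Miyata's parameters by a trigonometric case analysis, and reaches the periods through a quartic equation in the tangent of a half-angle. Fetcu, Loubeau and Oniciuc~\cite{FLO} later gave another proof of the criterion for tori, which reworks the last step but relies on the same classification and the same two lemmas.

None of this is needed here. Miyata's theorem is local, whereas the statements in $\sn^5$ concern the whole plane, and there a short induction with Liouville's theorem shows that the immersion is an orbit of a group of rotations. Such an orbit is encoded by a matrix with two orthonormal columns. In $\sn^5$ this matrix can be written down at once, and the linear relation between its three rows decides periodicity.

Both proofs of the criterion for tori deal with flat metrics. For completeness, we show at the end that no other metric can occur (Theorem~\ref{thm:flat}). This appears to be new, and the rest of the paper does not depend on it.

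Several of our ingredients are classical. Induction on the inner products of complex derivatives goes back to Calabi~\cite{Calabi}, and flat minimal surfaces in spheres were shown to be orbits by Kenmotsu~\cite{Kenmotsu} and Bryant~\cite{Bryant}. The rows of a matrix with orthonormal columns form a eutactic star~\cite{Coxeter}, a type of condition also used for minimal flat tori in~\cite{LWX}. A holomorphic quadratic differential on CMC biharmonic surfaces, in the manner of Hopf, appears in~\cite{LO2}.

Throughout, immersions are Riemannian, $\rn^2$ is the Euclidean plane, $\Delta=-\operatorname{div}\operatorname{grad}$ and
$$h\in(0,1),\qquad \lambda_1=2(1-h),\qquad\lambda_2=2(1+h).$$
For $\phi:M^2\to\sn^n$, we write $\psi$ for the same map with values in $\rn^{n+1}$, so that $\Delta\psi=2\psi-2H$.

We begin with the $2$-type decomposition of Balmu\c{s}, Montaldo and Oniciuc (see~\cite{BMO} and \cite[Theorem 1]{LO}), and include its proof.

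\begin{proposition}\label{prop:type}
An immersion $\phi:M^2\to\sn^n$ is proper-biharmonic with $|H|=h$ if and only if $\psi=(u+v)/\sqrt2$, where $u,v:M\to\rn^{n+1}$ are orthonormal at each point and
$$\Delta u=\lambda_1u,\qquad\Delta v=\lambda_2v .$$
In this case, $du$ and $dv$ are orthogonal to both $u$ and $v$.
\end{proposition}

\begin{proof}
Since $\la H,d\psi\ra=0$, the covariant derivative of $H$ along $\phi$ is $dH$, and taking the divergence gives $\la dH,d\psi\ra=\la H,\Delta\psi\ra=-2|H|^2$. Hence $\Delta^\phi H=\Delta H+2|H|^2\psi$. As $\tau(\phi)=2H$ and $\tr R^{\sn^n}(d\phi,H)d\phi=-2H$, biharmonicity reads
\begin{equation}\label{eq:bih}
\Delta H-2H+2|H|^2\psi=0 .
\end{equation}
If $|H|=h$, the vectors
\begin{equation}\label{eq:uv}
u=\tfrac1{\sqrt2}\big(\psi+\tfrac1hH\big),\qquad v=\tfrac1{\sqrt2}\big(\psi-\tfrac1hH\big)
\end{equation}
are orthonormal, and both $\Delta u-\lambda_1u$ and $\lambda_2v-\Delta v$ equal the left-hand side of~\eqref{eq:bih} divided by $\sqrt2\,h$. Conversely, a decomposition as in the statement gives $H=\psi-\frac12\Delta\psi=h(u-v)/\sqrt2$, so $|H|=h$ and \eqref{eq:uv} holds. This proves the equivalence. Finally, $d\psi$ is orthogonal to $\psi$ and $H$, and so is $dH$, because $\la H,\psi\ra$ and $|H|$ are constant.
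\end{proof}

\section{CMC proper-biharmonic surfaces in spheres}

We first describe the CMC proper-biharmonic planes in $\sn^n$, for any $n$ (Proposition~\ref{prop:orbit}). Taking $n=5$ then leads to the structure theorem, and to the existence of cylinders and tori.

Write $z=x+\i y$, $\pa=\pa/\pa z$, $\pb=\pa/\pa\bar z$, and extend $\la\,,\ra$ complex-bilinearly. The next lemma holds all the analysis required for flat surfaces.

\begin{lemma}\label{lem:const}
Let $\phi:\rn^2\to\sn^n$ be a proper-biharmonic immersion with $|H|=h$. Then $u$ and $v$ are real-analytic, and $\la Pf,Qg\ra$ is constant for all $f,g\in\{u,v\}$ and all monomials $P,Q$ in $\pa,\pb$.
\end{lemma}

\begin{proof}
If $f$ is $u$ or $v$, with eigenvalue $\lambda$, then $e^{\sqrt\lambda\,s}f(x,y)$ is harmonic on $\rn^3$ and bounded on the slab $|s|\le1$. So $f$ is real-analytic and, by Cauchy's estimates, each of its derivatives is bounded on $\rn^2$.

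We use induction on the order $N=\deg P+\deg Q$ of the product. The cases $N=0,1$ are in Proposition~\ref{prop:type}. Let $N\ge2$ and suppose that all products of lower order are constant. Differentiating those of order $N-1$, we see that, in a product of order $N$, a factor $\pa$ or $\pb$ can be moved to the other side at the cost of a sign.

If both $\pa$ and $\pb$ occur, move them to the same side. There $\pa\pb=-\Delta/4$ acts as a scalar, so the product is a multiple of one of order $N-2$, and is constant. Otherwise the product is, up to sign and conjugation, $F=\la\pa^{N-1}f,\pa g\ra$. Then
$$\pb F=\la\pa^{N-2}(\pa\pb f),\pa g\ra+\la\pa^{N-1}f,\pa\pb g\ra$$
is a linear combination of products of order $N-1$, hence constant. Thus $F$ is harmonic and bounded, and Liouville's theorem makes it constant.
\end{proof}

From this we recover, for immersions of the whole plane, the normal form due to Miyata~\cite{Miyata}.

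\begin{proposition}\label{prop:orbit}
A map $\phi:\rn^2\to\sn^n$ is a proper-biharmonic immersion with $|H|=h$ if and only if, up to an orthogonal transformation of $\rn^{n+1}$,
\begin{equation}\label{eq:orbit}
\psi(z)=\big(r_0e^{\i\la k_0,z\ra},\dots,r_me^{\i\la k_m,z\ra}\big)\in\cn^{m+1}\subset\rn^{n+1},
\end{equation}
where $r_j>0$ and $k_j\in\rn^2$ satisfy:
\begin{enumerate}
\item[a)] each $|k_j|^2$ is $\lambda_1$ or $\lambda_2$, and the $r_j^2$ add up to $\frac12$ over each of these two classes;
\item[b)] the matrix $W$ with rows $w_j=r_jk_j$ has orthonormal columns.
\end{enumerate}
\end{proposition}

\begin{proof}
For a map~\eqref{eq:orbit} we have $|d\psi(X)|=|WX|$, so b) says that it is a Riemannian immersion. Its $j$-th component is an eigenfunction of $\Delta$ with eigenvalue $|k_j|^2$, so a) says that it decomposes as in Proposition~\ref{prop:type}. It only remains to show that a proper-biharmonic immersion with $|H|=h$ has the form~\eqref{eq:orbit}.

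By Lemma~\ref{lem:const}, the Taylor series at $t=0$ of the analytic function $t\mapsto\la\psi(z+t),\psi(z)\ra$ does not depend on $z$. Neither, then, does the function itself, so translations preserve all the inner products $\la\psi(z),\psi(z')\ra$. Therefore $U_t\psi(z)=\psi(z+t)$ defines a continuous orthogonal representation of $\rn^2$ on the span of $\psi(\rn^2)$. Such a representation is the orthogonal sum of a fixed subspace and of planes on which $U_t$ is the rotation by an angle $\la k_j,t\ra$. Take the real axis of each plane along the component of $\psi(0)$. Then $\psi(z)=U_z\psi(0)$ is given by~\eqref{eq:orbit} plus a constant vector in the fixed subspace. This vector is zero, because $(\Delta-\lambda_1)(\Delta-\lambda_2)\psi=0$ and $\lambda_1\lambda_2\neq0$.
\end{proof}

\subsection{Flat surfaces in $\sn^5$}

When $n=5$, the matrix $W$ has at most three rows, and a single angle determines it.

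\begin{theorem}[Structure theorem, \cite{LO}]\label{thm:structure}
Let $h\in(0,1)$. For $\rho\in[0,\frac12\arccos\frac{h-1}{1+h}]$, put
$$R'_1=\frac{2h}{(1+h)\big(1+h+(1-h)\cos2\rho\big)},\qquad R'_2=1-R'_1,\qquad\tilde\rho=\arctan\Big(\frac{-1}{h\tan\rho}\Big),$$
with $\tilde\rho=-\frac\pi2$ when $\rho=0$. Then
$$\psi_{h,\rho}(x,y)=\tfrac1{\sqrt2}\Big(e^{\i\sqrt{\lambda_1}\,y},\ \sqrt{R'_1}\,e^{\i\sqrt{\lambda_2}(x\sin\rho+y\cos\rho)},\ \sqrt{R'_2}\,e^{\i\sqrt{\lambda_2}(x\sin\tilde\rho+y\cos\tilde\rho)}\Big)$$
defines a proper-biharmonic immersion of $\rn^2$ in $\sn^5\subset\cn^3$ with $|H|=h$. Up to isometries of $\rn^2$ and $\rn^6$, there are no others.
\end{theorem}

This is the formula of~\cite{LO}, written in the orthonormal basis $\{E_1,\dots,E_6\}$ used there.

\begin{proof}
Take an immersion as in Proposition~\ref{prop:orbit}. By a), the squared lengths of the rows of $W$ add up to $1-h$ over the class of $\lambda_1$ and to $1+h$ over the class of $\lambda_2$. By b), no row is longer than $1$. So the first class has at least one row and the second at least two. As $2(m+1)\le6$, there is exactly one row $w_0$ in the first class, and there are exactly two rows $w_1,w_2$ in the second.

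Rotate $\rn^2$ so that $w_0=(0,\sqrt{1-h})$. Isometries of $\cn^3$ allow us to change the signs of $w_1$ and $w_2$ and to exchange them. We may thus assume that the second column, a unit vector, is $(\sqrt{1-h},\sqrt h\cos\theta,\sqrt h\sin\theta)$ with $\theta\in[0,\frac\pi4]$. The first column is a unit vector orthogonal to it with first entry $0$, so it is determined up to the reflection $x\mapsto-x$. Hence
\begin{equation}\label{eq:W}
W=\begin{pmatrix}0&\sqrt{1-h}\\ \sin\theta&\sqrt h\cos\theta\\ -\cos\theta&\sqrt h\sin\theta\end{pmatrix},\qquad\theta\in[0,\tfrac\pi4].
\end{equation}
Conversely, for each such $\theta$, there is a unique way to write $w_j=r_jk_j$ with $r_j>0$, $|k_0|^2=\lambda_1$ and $|k_1|^2=|k_2|^2=\lambda_2$, and these data satisfy a) and b).

To pass to the parameters of the statement, let $(\sin\rho,\cos\rho)$ and $(\sin\tilde\rho,\cos\tilde\rho)$ be the directions of $w_1$ and $w_2$. Then $\tan\rho=\tan\theta/\sqrt h$, so $\rho$ runs from $0$ to $\arctan(1/\sqrt h)=\frac12\arccos\frac{h-1}{1+h}$. Also $\tan\tilde\rho=-1/(h\tan\rho)$, with $\tilde\rho=-\frac\pi2$ for $\theta=0$. Finally, $w_1$ lies on the ellipse $hx^2+y^2=h$, so
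$$2r_1^2=\frac{|w_1|^2}{1+h}=\frac{h}{(1+h)(h\sin^2\rho+\cos^2\rho)}=R'_1 ,$$
and a) gives $2r_0^2=1$ and $2r_2^2=R'_2$.
\end{proof}

Note that $R'_1$ takes all the values in $[\frac h{1+h},\frac12]$, and that~\eqref{eq:W} gives
\begin{equation}\label{eq:R}
(1-h)\cos^2\theta=1-(1+h)R'_1,\qquad(1-h)\sin^2\theta=1-(1+h)R'_2 .
\end{equation}

The periods of $\psi_{h,\rho}$ form the group $\Lambda$ of vectors $t$ such that $\la k_j,t\ra\in2\pi\zn$ for $j=0,1,2$. Since $\det(w_1,w_2)=\sqrt h\ne0$, we can define a basis $e_1,e_2$ of $\rn^2$ by $\la k_j,e_l\ra=2\pi\delta_{jl}$, $j,l\in\{1,2\}$. In this basis, $\Lambda$ has a simple expression.

\begin{lemma}\label{lem:periods}
We have $\Lambda=\{m_1e_1+m_2e_2:\ m_1,m_2\in\zn,\ m_1\sqrt b+m_2\sqrt a\in\zn\}$, where $a,b\ge0$ are given by
\begin{equation}\label{eq:ab}
hb=R'_1\big(1-(1+h)R'_1\big),\qquad ha=R'_2\big(1-(1+h)R'_2\big).
\end{equation}
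In particular, $\Lambda$ has rank two if and only if $\sqrt a$ and $\sqrt b$ are rational.
\end{lemma}

\begin{proof}
The rows of~\eqref{eq:W} satisfy $\sqrt h\,w_0=\sqrt{1-h}\,(\cos\theta\,w_1+\sin\theta\,w_2)$. As $w_0=k_0/\sqrt2$ and $w_j=\sqrt{R'_j/2}\,k_j$ for $j=1,2$, Equation~\eqref{eq:R} turns this into
$$k_0=\sqrt b\,k_1+\sqrt a\,k_2 ,$$
which gives $\Lambda$. If $\sqrt a,\sqrt b\in\qn$, then $\Lambda$ contains non-zero multiples of $e_1$ and $e_2$. If $\Lambda$ contains two independent vectors, then $(\sqrt b,\sqrt a)$ solves an invertible linear system with integer coefficients, and is rational.
\end{proof}

A single period is always available.

\begin{corollary}[Planes and cylinders, \cite{LO}]\label{cor:cyl}
Every $h\in(0,1)$ is the mean curvature of CMC proper-biharmonic planes and cylinders in $\sn^5$. More precisely, $\psi_{h,\rho}$ descends to a cylinder for $\rho=0$ and for infinitely many other values of $\rho$.
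\end{corollary}

\begin{proof}
If $\sqrt a\in\qn$, a non-zero multiple of $e_2$ is a period. By~\eqref{eq:R} and~\eqref{eq:ab}, $a$ is a continuous function of $\rho$ which vanishes exactly at $\rho=0$.
\end{proof}

Two independent periods, on the other hand, impose an arithmetic condition on $h$.

\begin{theorem}[Tori, \cite{LO}]\label{thm:tori}
A number $h\in(0,1)$ is the mean curvature of a CMC proper-biharmonic immersion of a flat torus in $\sn^5$ if and only if one of the following holds:
\begin{enumerate}
\item[i)] $h=\dfrac{q^2-1}{q^2+1}$ for a rational number $q>1$;
\item[ii)] there are squares $a,b$ of positive rational numbers, with $|a-b|<1$, such that
\begin{equation}\label{eq:h}
h=\frac{1-(a-b)^2}{1+(a-b)^2+2(a+b)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For $a=0$, Equation~\eqref{eq:h} becomes $h=(1-b)/(1+b)$, which is i) with $b=1/q^2$. Moreover, \eqref{eq:h} is symmetric in $a$ and $b$, and $h>0$ forces $|a-b|<1$. So i) and ii) together say that \eqref{eq:h} has a solution with $0\le a\le b$ and $\sqrt a,\sqrt b\in\qn$.

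For any numbers with $R'_1+R'_2=1$, put $d=R'_2-R'_1$. Taking the difference and the sum of the two equations~\eqref{eq:ab}, we find that they are equivalent to
$$b-a=d,\qquad 2h(a+b)=2-(1+h)(1+d^2),$$
that is, to $b-a=d$ together with~\eqref{eq:h}.

An immersed flat torus as in the statement lifts, up to isometries, to some $\psi_{h,\rho}$ for which $\Lambda$ has rank two. Lemma~\ref{lem:periods} then provides the required solution of~\eqref{eq:h}.

Conversely, given such a solution, set $R'_1=\frac12(1+a-b)\in(0,\frac12]$ and $R'_2=1-R'_1$. Then \eqref{eq:ab} holds, and $a\ge0$ gives $R'_2\le\frac1{1+h}$. So $R'_1\in[\frac h{1+h},\frac12]$, and this value is attained for some $\rho$. By Lemma~\ref{lem:periods}, $\psi_{h,\rho}$ descends to the torus $\rn^2/\Lambda$.
\end{proof}

\begin{example}
For $\theta=\frac\pi4$ we have $a=b$ and $h=1/(1+4a)$. The choice $a=\frac14$ gives $h=\frac12$ and
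$$\psi(x,y)=\Big(\tfrac1{\sqrt2}e^{\i y},\ \tfrac12e^{\i(\sqrt2x+y)},\ \tfrac12e^{\i(-\sqrt2x+y)}\Big),$$
which is Sasahara's torus~\cite{Sasahara}.
\end{example}

\subsection{Tori in $\sn^5$ with an arbitrary metric}

The word ``flat'' can be deleted from Theorem~\ref{thm:tori}, as one sees by looking at a maximum of the conformal factor.

\begin{theorem}\label{thm:flat}
If a Riemannian torus admits a proper-biharmonic immersion in $\sn^5$ with $|H|=h\in(0,1)$, then it is flat.
\end{theorem}

\begin{proof}
By uniformisation, the torus is a quotient of $\cn$ by a lattice, with metric $4E|dz|^2$ for a periodic function $E>0$. By Proposition~\ref{prop:type}, $\pa\pb u=-\lambda_1Eu$, $\pa\pb v=-\lambda_2Ev$, and $\la\pa f,g\ra=0$ for $f,g\in\{u,v\}$. Applying $\pb$ to the last identities gives
$$\la\pa u,\pb u\ra=\lambda_1E,\qquad\la\pa v,\pb v\ra=\lambda_2E,\qquad\la\pa u,\pb v\ra=0 .$$
The functions $\la\pa f,\pa g\ra$ are holomorphic and periodic, hence constant. Put $A=\la\pa u,\pa u\ra$, $C=\la\pa u,\pa v\ra$ and $\Phi=\la\pa^2u,\pa v\ra=-\la\pa^2v,\pa u\ra$. As $\la\pa^2u,v\ra=-C$, we have $\pb\Phi=(\lambda_2-\lambda_1)EC$, and integration over the torus yields $C=0$. Conformality of $\psi$ then gives $\la\pa v,\pa v\ra=-A$.

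The Hermitian Gram determinants of the pairs $(\pa u,\pb u)$ and $(\pa v,\pb v)$ are therefore $D_j=\lambda_j^2E^2-|A|^2\ge0$, $j=1,2$. Let $p$ be a maximum point of $E$. If $D_1(p)=0$, then $\lambda_1E\le|A|\le\lambda_1E$ everywhere, so $E$ is constant and we are done.

Suppose that $D_1(p)>0$, so that $D_2(p)>0$ too. At $p$, the space $\cn^6$ is then the orthogonal sum of $\cn u$, $\cn v$ and the planes spanned by the two pairs. Differentiating the identities above, we find that the products of $\pa^2u$ with $u,v,\pa u,\pb u,\pa v,\pb v$ are, in this order,
$$-A,\quad0,\quad0,\quad\lambda_1\pa E,\quad\Phi,\quad0 .$$
As $\pa E(p)=0$, inverting the Gram matrix of $(\pa v,\pb v)$ shows that, at $p$,
$$|\pa^2u|^2=|A|^2+\lambda_2E|\Phi|^2/D_2 .$$
On the other hand, applying $\pb$ to $\la\pa^2u,\pb u\ra=\lambda_1\pa E$ gives $|\pa^2u|^2=\lambda_1^2E^2+\lambda_1L$, where $L=\pa\pb E$. Comparing these two expressions, and doing the same for $v$, we obtain at $p$
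$$\lambda_2E|\Phi|^2=D_2(D_1+\lambda_1L),\qquad\lambda_1E|\Phi|^2=D_1(D_2+\lambda_2L).$$
Multiply the first equation by $\lambda_1$, the second by $\lambda_2$, and subtract. Since $\lambda_1^2D_2-\lambda_2^2D_1=(\lambda_2^2-\lambda_1^2)|A|^2$, the result is
$$D_1D_2=(\lambda_1+\lambda_2)|A|^2L .$$
The left-hand side is positive, while $L\le0$ at a maximum of $E$. This contradiction ends the proof.
\end{proof}

\end{document}
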